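\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\real}{Re}
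\DeclareMathOperator*{\Res}{Res}

\title[The remainder term for groups of type $\mathsf{A}_2$]{The remainder term in the representation growth of groups of type $\mathsf{A}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be an ad\`elic profinite group, or an arithmetic group with finite congruence kernel, of type $\mathsf{A}_2$ over a number field. Avni, Klopsch, Onn and Voll showed that $\Gamma$ has asymptotically $c_1N\log N$ irreducible representations of dimension at most $N$. We obtain a second main term $c_0N$, with a remainder of Vinogradov--Korobov strength. We also prove that the remainder is $\Omega_\pm(N^\sigma)$ for every $\sigma<5/6$. It therefore swamps the term of order $N^{4/5}$ which Blomer and Voll found in a smoothed count.

For groups over $\Q$, such as $\SL_3(\Z)$, we use the recent Poisson--Dirichlet law for shifted primes to replace $5/6$ by a larger constant. A conjecture on primes $p$ with $p^2-1$ smooth would rule out any power saving.
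\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and discussion of main results}

Given a group $\Gamma$, write $r_n(\Gamma)$ for the number of its irreducible complex representations of dimension $n$, counted up to isomorphism and required to be continuous when $\Gamma$ is profinite. Representation growth is concerned with the counting function and the zeta function
\[
R_N(\Gamma)=\sum_{n\le N}r_n(\Gamma),\qquad \zeta_\Gamma(s)=\sum_{n=1}^\infty r_n(\Gamma)n^{-s};
\]
see \cite{LL,AKOV1} for background. For groups of type $\mathsf{A}_2$ the leading term of $R_N(\Gamma)$ is known, and so is the domain of meromorphy of $\zeta_\Gamma$. This paper examines how closely $R_N(\Gamma)$ follows the prediction made by the poles of $\zeta_\Gamma$.

\subsection{The asymptotic formula}
We fix a number field $k$, a finite set $S$ of places containing the archimedean ones, and a connected, simply-connected, absolutely almost simple $k$-group $\bH$ of type $\mathsf{A}_2$. Let $\cO_S$ and $\mathbb{A}_{k,S}$ be the rings of $S$-integers and of ad\`eles away from $S$. Throughout, $\Gamma$ is one of the following:
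\begin{enumerate}
\item[(i)] a compact open subgroup of $\bH(\mathbb{A}_{k,S})$, for instance $\bH(\widehat{\cO_S})$;
\item[(ii)] an infinite subgroup of $\bH(k)$ which is commensurable with $\bH(\cO_S)$ and has finite congruence kernel, for instance $\SL_3(\Z)$.
\end{enumerate}

Avni, Klopsch, Onn and Voll \cite[Theorem~A, Corollary~B]{AKOV} treated $\bH(\widehat{\cO_S})$ and suitable groups in (ii), among them $\bH(\cO_S)$ when the congruence kernel is trivial. They continued $\zeta_\Gamma$ to $\real(s)>5/6$, found a double pole at $s=1$, and deduced that $R_N(\Gamma)\sim c_1N\log N$. For analogues in positive characteristic see \cite{OPS}. For $\Gamma=\bH(\cO_S)$ with trivial congruence kernel, Blomer and Voll \cite{BV} continued $\zeta_\Gamma$ up to a natural boundary at $\real(s)=5/8$ and proved that
\begin{equation}\label{equ:BV}
\sum_{n=1}^\infty r_n(\Gamma)e^{-n/x}=xP(\log x)+x^{4/5}\widetilde P(\log x)+O_\epsilon(x^{3/4+\epsilon}),
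\end{equation}
with polynomials $P$ of degree $1$ and $\widetilde P$ of degree $4$ or $8$. Neither paper gives a rate of convergence for $R_N(\Gamma)$ itself. Our first result supplies one.

\begin{thmABC}\label{thm:A}
There are constants $c_1>0$, $c_0\in\R$ and $c>0$, depending on $\Gamma$, such that
\[
R_N(\Gamma)=c_1N\log N+c_0N+O\Big(N\exp\big(-c(\log N)^{3/5}(\log\log N)^{-1/5}\big)\Big).
\]
\end{thmABC}

\begin{remark}
Blomer and Voll point out that the sharp count is at least as hard as counting the integers $n$ with $\varphi(n)\le x$, a problem studied by Bateman \cite{Ba}. For that problem Balazard and Tenenbaum \cite{BT} obtained a remainder of the above shape by applying Vaughan's identity and Vinogradov's method to shifted primes. We follow their strategy. Here the sums run over prime ideals of a number field, and the phases involve quadratic and cubic polynomials in the norm.
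\end{remark}

\subsection{Oscillation of the remainder}
For $j\in\N_0$ and $x\ge1$ we put
\[
E_j(x)=\sum_{n\le x}r_n(\Gamma)\Big(1-\frac nx\Big)^j-\Res_{s=1}\frac{j!\,\zeta_\Gamma(s)x^s}{s(s+1)\cdots(s+j)}.
\]
Thus $E_0(N)=R_N(\Gamma)-c_1N\log N-c_0N$, and $E_j$ is the remainder of the $j$th Riesz mean. We write $E_j(x)=\Omega_\pm(x^\sigma)$ if $E_j(x)/x^\sigma$ is unbounded both above and below.

The function $\zeta_\Gamma$ is holomorphic on $\real(s)>4/5$ away from $s=1$; see Proposition~\ref{pro:factor}. Let $\beta(\Gamma)\in[4/5,1]$ be the infimum of those $\sigma>4/5$ for which $\zeta_\Gamma(s)$ is bounded by a power of $2|\mathrm{Im}(s)|$ on the set where $\real(s)\ge\sigma$ and $|\mathrm{Im}(s)|\ge1$.

\begin{thmABC}\label{thm:B}
\begin{enumerate}
\item We have $\beta(\Gamma)\ge5/6$.
\item For all $j\in\N_0$ and $\sigma<\beta(\Gamma)$ we have $E_j(x)=\Omega_\pm(x^\sigma)$.
\end{enumerate}
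In particular, $R_N(\Gamma)-c_1N\log N-c_0N=\Omega_\pm(N^\sigma)$ for every $\sigma<5/6$.
\end{thmABC}

Consequently the analogue of \eqref{equ:BV} is false for $R_N(\Gamma)$, and it is false for the Riesz means of every order. Although $\zeta_\Gamma$ continues beyond the half-plane of \cite[Theorem~A]{AKOV}, it does not have polynomial growth on any larger half-plane.

One might now guess that the remainder is $O(N^{5/6+\epsilon})$. The guess fails for $\SL_3(\Z)$.

\begin{thmABC}\label{thm:C}
There is an absolute constant $\delta>0$ such that $\beta(\Gamma)>5/6+\delta$ whenever $k=\Q$. For these groups,
\[
R_N(\Gamma)-c_1N\log N-c_0N=\Omega_\pm(N^{5/6+\delta}).
\]
\end{thmABC}

\begin{remark}
Theorem~\ref{thm:C} uses the Poisson--Dirichlet law for the prime factors of $p-1$, from the 2026 preprint \cite{OAI}. The consequence that we need is stated as Theorem~\ref{thm:PD}. No other result in this paper depends on that preprint.

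Three older ideas enter the lower bounds. Playing polynomial growth of a zeta function against mean values of its logarithm is familiar from Hilberdink's work on Beurling primes \cite{Hi1}. The test vectors in Section~\ref{sec:resonance} are a variant of the resonators of Soundararajan \cite{So} and Hilberdink \cite{Hi2}. That smooth shifted primes cause irregularities in the distribution of totients goes back to Erd\H{o}s \cite{Er}.
\end{remark}

\subsection{Outlook and conjectures}
We do not determine the true order of the remainder, and a gap is left between Theorem~\ref{thm:A} and the lower bounds. We expect that no power of $N$ can be saved.

\begin{conj}\label{con:one}
For every $\Gamma$ as above, $\beta(\Gamma)=1$.
\end{conj}

We are able to reduce this to a statement about primes. Let $P^+(n)$ be the largest prime factor of $n$.

\begin{thmABC}\label{thm:D}
Suppose that for each $\theta>0$ there is an unbounded set of $x$ along which $x^{1-o(1)}$ primes $p\le x$ are norms of prime ideals of $k$ and satisfy $P^+(p^2-1)\le x^\theta$. Then $\beta(\Gamma)=1$.
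\end{thmABC}

The usual heuristics predict a positive proportion of such primes. The hypothesis asks for $p-1$ and $p+1$ to be smooth simultaneously, and we cannot prove it, even for $k=\Q$.

\subsection{Notation and organisation}
We write $s=\sigma+it$ and $\ex(x)=\exp(2\pi ix)$. The letters $p,\ell$ stand for rational primes, $q_v$ is the residue cardinality at a place $v$, and $\Nm$ denotes the norm. The positive constants $c,C$ may change from line to line. Unless stated otherwise, they and all implied constants may depend on $\Gamma$ and on parameters that have been fixed. For large $t$ we set
\[
\eta(t)=(\log t)^{-2/3}(\log\log t)^{-1/3}.
\]
Part~\ref{part:1} analyses the Euler product and establishes the upper bound. Part~\ref{part:2} contains the lower bounds; from Part~\ref{part:1} it needs only Section~\ref{sec:euler}. Table~\ref{tab:proofs} indicates where each main result is proved.

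\begin{table}[htb]
\caption{Guide to the proofs.}\label{tab:proofs}
\begin{tabular}{l|c}
Result & Section\\ \hline
Theorem~\ref{thm:A} & \ref{sec:proofA}\\
Theorem~\ref{thm:B} & \ref{subsec:proofB}\\
Theorem~\ref{thm:C} & \ref{sec:shifted}\\
Theorem~\ref{thm:D} & \ref{sec:resonance}
\end{tabular}
\end{table}

\part{The asymptotic formula}\label{part:1}

\section{The Euler product}\label{sec:euler}

\subsection{Separating the exceptional factors}

\begin{lem}\label{lem:euler}
For every sufficiently large finite set of places $T\supset S$,
\[
\zeta_\Gamma(s)=Z_T(s)\prod_{v\notin T}\zeta_{\bH(\cO_v)}(s),
\]
where $Z_T$ is a Dirichlet series with non-negative coefficients and constant term at least $1$, convergent for $\sigma>2/3$.
\end{lem}

\begin{proof}
Compact open subgroups of the groups $\bH(k_v)$, for $v$ non-archimedean, have abscissa of convergence at most $2/3$; see \cite[Theorems~B and~E]{AKOV1} and \cite[Section~7.1]{AKOV}. The abscissa is a commensurability invariant \cite[Corollary~4.5]{LL}. In case (i) we have $\Gamma=\Gamma_T\times\prod_{v\notin T}\bH(\cO_v)$ for large $T$, with $\Gamma_T$ compact and open in $\prod_{v\in T\smallsetminus S}\bH(k_v)$. The claim follows in this case.

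In case (ii), finite-index subgroups of $\Gamma$ are Zariski dense in $\bH(\C)^{[k:\Q]}$. By \cite[Theorem~3.3]{LL}, a representation $\pi$ of $\Gamma$ agrees with a rational representation $\pi_0$ of this algebraic group on some normal subgroup $\Gamma_0$ of finite index. Then $\pi_0(\gamma)^{-1}\pi(\gamma)$ centralises the image of $\pi_0$ for each $\gamma\in\Gamma$, and these operators form a representation of $\Gamma/\Gamma_0$. Hence $\zeta_\Gamma=\zeta_{\bH(\C)}^{[k:\Q]}\zeta_{\widehat\Gamma}$. The first factor converges for $\sigma>2/3$ by \cite[Theorem~5.1]{LL}.

By strong approximation, $\widehat\Gamma$ maps onto a group $U$ as in (i), and the kernel is finite. Choose an open normal subgroup $V$ of $\widehat\Gamma$ meeting the kernel trivially. For large $T$ we have $U=U_T\times U^T$, where $U^T=\prod_{v\notin T}\bH(\cO_v)$ lies in the image of $V$. The preimage of $U^T$ in $V$ and the preimage of $U_T$ in $\widehat\Gamma$ are normal, intersect trivially and generate $\widehat\Gamma$. The former is isomorphic to $U^T$, and the latter is commensurable with $U_T$. This gives the claim.
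\end{proof}

\subsection{The generic factors}
We take $T$ so large that, for $v\notin T$, the group $\bH(\cO_v)$ is $\SL_3(\cO_v)$ or $\SU_3(\cO_v)$ and the explicit formula \cite[Corollary~D]{AKOV} for its zeta function applies. Put $\ee_v=1$ in the first case and $\ee_v=-1$ in the second. For an inner form, $\ee_v=1$ always. For an outer form there is a quadratic extension $K$ of $k$ such that $\ee_v=1$ exactly when $v$ splits in $K$; see \cite[Section~7.1]{AKOV}.

The dominant character degrees are the values at $q=q_v$ of the polynomials in Table~\ref{tab:degrees}, where $\ee=\ee_v$.

\begin{table}[htb]
\caption{Dominant character degrees and their weights.}\label{tab:degrees}
\begin{tabular}{c|l|c|c}
$i$ & $F_i(x)$ & $d_i=\deg F_i$ & $w_i$\\ \hline
$0$ & $x^2+\ee x+1$ & $2$ & $1$\\
$1$ & $(x+\ee)(x^2+\ee x+1)$ & $3$ & $1/6$\\
$2$ & $x^3-\ee$ & $3$ & $1/2$\\
$3$ & $(x+\ee)(x-\ee)^2$ & $3$ & $1/3$
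\end{tabular}
\end{table}

We abbreviate
\[
A_v=qF_0(q)^{-s},\qquad B_v=q^2\sum_{i=1}^3w_iF_i(q)^{-s},\qquad X_v=q^{1-2s},\qquad Y_v=q^{2-3s}.
\]
For a Dirichlet series $f=\sum f_nn^{-s}$ let $\|f\|_\sigma=\sum|f_n|n^{-\sigma}$. This norm is submultiplicative.

\begin{lem}\label{lem:local}
We have $(1-X_v)(1-Y_v)\zeta_{\bH(\cO_v)}=1+z_v$, where
\[
z_v=(A_v-X_v)+(B_v-Y_v)+e_v
\]
and $\|e_v\|_\sigma\ll q_v^{3-5\sigma}$, uniformly for $v\notin T$ and $4/5\le\sigma\le1$.
\end{lem}

\begin{proof}
Say that a series has type $(a,b)$ if its norm is $O(q^{a-b\sigma})$. The formula \cite[Corollary~D]{AKOV} expresses $\zeta_{\bH(\cO_v)}$ as the zeta function of a finite group of Lie type plus eight further summands.

The zeta function of the finite group is $1+A_v+B_v$ plus terms of types $(0,2)$ and $(1,3)$. The third, fourth and fifth of the further summands belong to the three tori. Together they give $Y_vB_v$ plus terms of types $(3,5)$, $(5,8)$ and $(6,9)$. The other five summands consist of terms of types $(2,4)$, $(3,5)$ and $(5,8)$. Each of these types satisfies $a-b\sigma\le3-5\sigma$ in our range. Finally,
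\[
(1-Y_v)(1+B_v+Y_vB_v)=1+B_v-Y_v-Y_v^2B_v.
\]
The term $Y_v^2B_v$ has type $(6,9)$, and the other products that arise on multiplying out have type $(2,4)$ or $(3,5)$.
\end{proof}

We enlarge $T$ once more so that $\|z_v\|_{4/5}\le1/2$ for all $v\notin T$.

\begin{prop}\label{pro:factor}
The series $g(s)=\sum_{v\notin T}\log(1+z_v(s))$ defines a holomorphic function on $\sigma>4/5$, and
\begin{equation}\label{equ:factor}
\zeta_\Gamma(s)=\zeta_k(2s-1)\,\zeta_k(3s-2)\,Z(s)\,e^{g(s)}.
\end{equation}
Here $Z$ is a Dirichlet series, absolutely convergent for $\sigma>2/3$, with constant term at least $1$ and $Z(1)>0$.

For $\sigma>1$ there is an absolutely convergent expansion $g(s)=\sum g_nn^{-s}$, with $g_n=g_n^+-g_n^-+g_n^*$, where
\[
\sum_n g_n^+n^{-s}=\sum_{v\notin T}(A_v+B_v),\qquad \sum_n g_n^-n^{-s}=\sum_{v\notin T}(X_v+Y_v),
\]
and $\sum|g_n^*|n^{-\sigma}<\infty$ for all $\sigma>5/6$. Moreover, uniformly for $\sigma\ge9/10$,
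\begin{equation}\label{equ:g}
g(s)=\sum_{v\notin T}\sum_{i=0}^3w_iq_v^{d_i-1}\big(F_i(q_v)^{-s}-q_v^{-d_is}\big)+O(1).
\end{equation}
\end{prop}

\begin{proof}
Locally uniformly in $s$ we have $F_i(q)^{-s}-q^{-d_is}\ll q^{-d_i\sigma-1}$. By Lemma~\ref{lem:local}, the series $\sum|z_v(s)|$ therefore converges locally uniformly on $\sigma>4/5$. Lemma~\ref{lem:euler} gives \eqref{equ:factor}, with $Z=Z_T\prod(1-X_v)(1-Y_v)$, the product being over the finite places in $T$.

Define $g_n^*$ by $\sum g_n^*n^{-s}=\sum_v(e_v+\log(1+z_v)-z_v)$. For $4/5\le\sigma\le1$ the summand at $v$ has norm $O(q_v^{3-5\sigma}+\|z_v\|_\sigma^2)=O(q_v^{4-6\sigma})$. The remaining assertions follow.
\end{proof}

In particular, the only pole of $\zeta_\Gamma$ in $\sigma>4/5$ is a double pole at $s=1$. Its leading coefficient is $c_1=\frac16(\Res_{s=1}\zeta_k)^2Z(1)e^{g(1)}>0$.

\section{Exponential sums over prime ideals}\label{sec:expsums}

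\subsection{Vinogradov's method}
The two lemmas in this subsection are versions of the classical argument of Vinogradov and Korobov; cf.\ \cite[Section~8.5]{IK}. We give proofs because in our application only some of the Taylor coefficients of the phase are known to be large.

Let $J_{b,m}(U)$ count the integer solutions of $x_1^r+\dots+x_b^r=x_{b+1}^r+\dots+x_{2b}^r$ $(1\le r\le m)$ with $1\le x_i\le U$. Vinogradov's mean value theorem \cite[Chapter~VI, Theorem~1]{Ka} gives, for fixed $A\in\N$, all $m\ge2$ and $b=Am^2$,
\begin{equation}\label{equ:VMVT}
J_{b,m}(U)\le\exp(O_A(m^4))\,U^{2b-\frac12m(m+1)(1-e^{-A})}.
\end{equation}

\begin{lem}\label{lem:bilinear}
Fix $0<\kappa\le1$. Let $m,U\ge2$ be integers and put $Q=U^{\kappa m}$. Suppose that at least $\kappa m$ of the real numbers $\gamma_1,\dots,\gamma_m$ satisfy $QU^{-2r}\le|\gamma_r|\le Q^{-1}$. Then
\[
\Sigma=\sum_{1\le x,y\le U}\ex\Big(\sum_{r=1}^m\gamma_r(xy)^r\Big)\ll U^{2-c/m^2},
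\]
with constants depending only on $\kappa$.
\end{lem}

\begin{proof}
Choose $A$ with $2e^{-A}\le\kappa^2/4$, and put $b=Am^2$ and $H_r=bU^r$. For $\boldsymbol\lambda\in\Z^m$ let $J(\boldsymbol\lambda)$ count the tuples in $[1,U]^{2b}$ with $\sum_{i\le b}(y_i^r-y_{b+i}^r)=\lambda_r$ for all $r$. Then $J(\boldsymbol\lambda)\le J=J_{b,m}(U)$ and $\sum J(\boldsymbol\lambda)=U^{2b}$. Also $J(\boldsymbol\lambda)=0$ unless $|\lambda_r|<H_r$ for all $r$. H\"older's inequality gives
\[
|\Sigma|^{2b}\le U^{2b-1}\sum_{\boldsymbol\lambda}J(\boldsymbol\lambda)\Big|\sum_{x\le U}\ex\Big(\sum_r\gamma_r\lambda_rx^r\Big)\Big|.
\]
We apply it again, expand the $2b$th power and sum over $\boldsymbol\lambda$. This yields
\[
|\Sigma|^{4b^2}\le U^{8b^2-4b}J^2\prod_{r=1}^mV_r,\qquad V_r=\sum_{|\mu|<H_r}\min\big(2H_r,\|\gamma_r\mu\|^{-1}\big),
\]
where $\|\cdot\|$ is the distance to the nearest integer. Trivially $V_r\le4H_r^2$.

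Suppose that $r$ satisfies the hypothesis, and write $H=H_r$, $\gamma=|\gamma_r|$ and $\Delta=Q^{1/2}/H$. Then $H\ge Q$, $\gamma\le1/Q$ and $\gamma H^2\ge Q$. The number of $|\mu|<H$ with $\|\gamma\mu\|\le\Delta$ is at most $(2H\gamma+3)(2\Delta/\gamma+1)\ll HQ^{-1/2}$. Every other $\mu$ contributes at most $1/\Delta$. Hence $V_r\ll H_r^2Q^{-1/2}$. Together with \eqref{equ:VMVT} this shows that
\[
|\Sigma|^{4b^2}\le\exp(O(m^4))\,U^{8b^2+m(m+1)e^{-A}-\kappa^2m^2/2}\le\exp(O(m^4))\,U^{8b^2-\kappa^2m^2/4}.
\]
Since $4b^2=4A^2m^4$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:phase}
Fix $n\in\N$ and $C\ge1$, and put $\nu=1/(100n)$. Let $\Phi\ge X$ with $X$ sufficiently large, and set $\lambda=\log\Phi/\log X$ and $U=\lfloor X^{1/2-\nu}\rfloor$. Let $\phi(z)=\sum_{r\ge0}\gamma_rz^r$ have real coefficients such that
\begin{enumerate}
\item[(a)] $|\gamma_r|\le C^r\Phi X^{-r}$ for all $r\ge1$;
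\item[(b)] among any $n$ consecutive integers in $[1,10n\lambda]$ there is an $r$ with $|\gamma_r|\ge C^{-r}\Phi X^{-r}$.
\end{enumerate}
Then $\sum_{1\le x,y\le U}\ex(\phi(xy))\ll U^2X^{-c/\lambda^2}$.
\end{lem}

\begin{proof}
We may assume that $2C\le X^\nu$ and $U\ge X^{1/2-2\nu}$. Put $m=\lceil200n\lambda\rceil\le201n\lambda$. By (a), the terms with $r>m$ contribute $O(\Phi X^{-\nu m})=O(1/X)$ to $\phi(xy)$, so they may be dropped.

By (b), at least $\lambda$ integers $r\in[3\lambda,10n\lambda]$ satisfy the lower bound stated there. For these,
\[
|\gamma_r|\le X^{\lambda-(1-\nu)r}\le X^{-\lambda},\qquad |\gamma_r|U^{2r}\ge X^{\lambda-5\nu r}\ge X^{\lambda/2}.
\]
With $\kappa=1/(201n)$ we have $\kappa m\le\lambda$ and $U^{\kappa m}\le X^{\lambda/2}$. Thus Lemma~\ref{lem:bilinear} applies.
\end{proof}

\subsection{Polynomials in the norm}

\begin{prop}\label{pro:primes}
Let $L$ be a number field. Let $F$ be $x^2$, $x^3$ or one of the polynomials in Table~\textup{\ref{tab:degrees}}. For large $t$, for $2\le P\le t^2$ and for every interval $I\subset(P,2P]$,
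\[
\sum_{\Nm\fp\in I}F(\Nm\fp)^{-it}\ll P^{1-c\eta(t)}(\log t)^C,
\]
the sum being over prime ideals of $L$.
\end{prop}

\begin{proof}
Write $n=[L:\Q]$, $d=\deg F$ and $\eta=\eta(t)$. The bound is trivial unless $P^\eta\ge\log t$. We assume this, so that $\log P\ge(\log t)^{2/3}$ and hence
\begin{equation}\label{equ:range}
(\log P/\log t)^2\ge\eta,\qquad \log t/\log P\le(\log P)^{1/2}.
\end{equation}
By partial summation it suffices to bound $\sum_{\Nm\fa\in I}\Lambda(\fa)F(\Nm\fa)^{-it}$, where $\Lambda$ is the von Mangoldt function on ideals. The roots of $F$ lie in the closed unit disc, so
\[
\log F(x)=d\log x+\psi(x),\qquad \psi(x)=\sum_{l\ge1}a_lx^{-l},\qquad |a_l|\le3.
\]
If $\psi\ne0$, let $j$ be minimal with $a_j\ne0$, and put $\Phi_0=tP^{-j}$.

\smallskip
\emph{Step 1: slowly varying $\psi$.} By \cite{Mi,Sok}, the function $\zeta_L(\sigma+i\tau)$ has no zeros with $\sigma\ge1-c\eta(|\tau|)$ and $|\tau|$ large. After halving $c$, we have $\zeta_L'/\zeta_L\ll(\log|\tau|)^C$ in this region. We apply Perron's formula to $-(\zeta_L'/\zeta_L)(s+idt)$, truncated at height $t$. No pole is crossed, and we obtain a constant $c'>0$ with
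\[
\sum_{\Nm\fa\le x}\Lambda(\fa)\Nm\fa^{-idt}\ll x^{1-c'\eta}(\log t)^C\qquad(2\le x\le2t^2).
\]
This settles the case $\psi=0$. Otherwise $\exp(-it\psi(x))$ has total variation $O(\Phi_0)$ on $[P,2P]$, and partial summation settles the case $\Phi_0\le P^{c'\eta/2}$. From now on we assume that $\Phi_0>P^{c'\eta/2}$. In particular, $t>P$.

\smallskip
\emph{Step 2: Vaughan's identity.} With $V=P^{1/4}$, and subscripts denoting truncation by norm,
\[
\Lambda=\Lambda_{\le V}+\mu_{\le V}*\log-\mu_{\le V}*\Lambda_{\le V}*1+\mu_{>V}*\Lambda_{>V}*1.
\]
At the cost of a power of $\log P$, it is therefore enough to prove the two estimates
\begin{align}
\sum_{\Nm\fa\in I'}F(u\Nm\fa)^{-it}&\ll MP^{-c\eta},\label{equ:typeI}\\
\sum_{\substack{M<m\le2M,\ M'<u\le2M'\\ mu\in I}}\alpha_m\beta_uF(mu)^{-it}&\ll P^{1-c\eta}(\log P)^C.\label{equ:typeII}
\end{align}
In \eqref{equ:typeI}, $u\le P^{1/2}$ is a positive integer, $M=P/u$, and $I'\subset(M,2M]$ is an interval. In \eqref{equ:typeII}, $MM'\asymp P$ and $M,M'\gg P^{1/4}$, and the coefficients are bounded by the $n$-fold divisor function times $O(\log P)$.

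\smallskip
\emph{Step 3: proof of \eqref{equ:typeI}.} We treat each ideal class separately. Let $\fc$ be a fixed integral ideal in the inverse class and $h=\Nm\fc$. Let $\mathcal F\subset L\otimes\R$ be the standard fundamental cone for the units modulo torsion \cite[Chapter~VI, \S3]{La}. Up to the number of roots of unity, our sum is
\[
\sum_{\xi\in\fc\cap\mathcal D}F(u|\Nm\xi|/h)^{-it},\qquad \mathcal D=\{\xi\in\mathcal F\mid|\Nm\xi|/h\in I'\}.
\]
Put $X=M^{1/n}$, and let $\nu,U$ be as in Lemma~\ref{lem:phase}. On $\mathcal D$ we have $|\varsigma(\xi)|\asymp X$ for all $n$ embeddings $\varsigma\colon L\to\C$.

The part of $\mathcal F$ where $|\Nm\xi|\le1$ has a Lipschitz parametrisable boundary. Hence $O(U^2X^{n-1})=O(MX^{-2\nu})$ points of $\fc$ lie within $O(U^2)$ of the boundary of $\mathcal D$. Since $h\in\fc$, we may replace $\xi$ by $\xi+hxy$ and average over $1\le x,y\le U$, with an error of this size. For each $\xi\in\fc\cap\mathcal D$ we must then bound $\sum_{x,y}\ex(\phi(xy))$, where
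\[
\phi(z)=-\frac t{2\pi}\log F\Big(\frac{u|\Nm\xi|}h\prod_\varsigma\Big(1+\frac{\omega_\varsigma z}X\Big)\Big),\qquad \omega_\varsigma=\frac{hX}{\varsigma(\xi)},\qquad |\omega_\varsigma|\asymp1.
\]
Put $p_r=\sum_\varsigma\omega_\varsigma^r$. The part of $\log F$ that comes from $\psi$ is holomorphic and $O(1/P)$ on a disc $|z|\le cX$. By Cauchy's estimate, the Taylor coefficients of $\phi$ are
\[
\gamma_r=\frac t{2\pi X^r}\Big(\frac{(-1)^rd}r\,p_r+O\Big(\frac{C^r}P\Big)\Big)\qquad(r\ge1).
\]
This gives (a) in Lemma~\ref{lem:phase}, with $\Phi=t$.

The sequence $(p_r)$ satisfies the linear recurrence with characteristic polynomial $\prod(z-\omega_\varsigma)$. Its coefficients are bounded and its constant term is $\gg1$, so $|p_r|\ll\max_{1\le i\le n}|p_{r+i}|$. Starting from $p_0=n$ we find that $\max_{0\le i<n}|p_{r+i}|\ge C^{-r}$. By \eqref{equ:range}, $C^r=P^{o(1)}$ for $r\le10n\lambda$, so (b) holds too. The lemma saves a factor $X^{-c/\lambda^2}$. By \eqref{equ:range} this is at most $P^{-c\eta}$, with a new value of $c$.

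\smallskip
\emph{Step 4: proof of \eqref{equ:typeII}.} By the Cauchy--Schwarz inequality, the square of the absolute value of the sum is
\begin{equation}\label{equ:CS}
\ll P(\log P)^C\max_u\sum_{u'}\Big|\sum_{m\in I_{u,u'}}\ex(\phi(m))\Big|,\qquad \phi(x)=-\frac t{2\pi}\big(\psi(xu)-\psi(xu')\big).
\end{equation}
Here $u,u'\in(M',2M']$, and $I_{u,u'}\subset(M,2M]$ is an interval. The term $u'=u$ is $O(M)$. For $u'\ne u$ put $\Phi=\Phi_0|u-u'|/M'\le t$. The $r$th Taylor coefficient of $\phi$ at $x\in[M,2M]$ is
\[
\gamma_r=-\frac t{2\pi(-x)^r}\sum_{l\ge j}a_l\binom{l+r-1}r\big(u^{-l}-(u')^{-l}\big)x^{-l}.
\]
The term $l=j$ has absolute value $\asymp\binom{j+r-1}r\Phi x^{-r}$. The others total $O(2^r\Phi x^{-r}/P)$, as $\binom{l+r-1}r\le2^{l+r}$.

Suppose first that $\Phi\ge M$. By \eqref{equ:range}, conditions (a) and (b) of Lemma~\ref{lem:phase} hold with $n=1$ and $X=M$. Replacing $m$ by $m+xy$ and averaging, we see that the sum over $m$ is $O(MP^{-c\eta})$.

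Now suppose that $\Phi<M$. Since $|\phi''|\asymp\Phi/M^2$, van der Corput's second derivative test \cite[Corollary~8.13]{IK} bounds the sum over $m$ by $O(M^{1/2}+M\Phi^{-1/2})$.

Altogether the sum over $u'$ in \eqref{equ:CS} is
\[
\ll M+MM'\big(P^{-c\eta}+M^{-1/2}+\Phi_0^{-1/2}\big)\ll P^{1-c\eta}.
\]
This proves \eqref{equ:typeII}.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}

\begin{prop}\label{pro:growth}
For large $|t|$ and $1-c\eta(|t|)\le\sigma\le2$ we have $g(s)\ll(\log|t|)^{4/5}$ and $\zeta_\Gamma(s)\ll|t|^{1/2}$.
\end{prop}

\begin{proof}
We may assume that $t>0$ and $\sigma\ge9/10$. Fix $\ee\in\{1,-1\}$ and $F=F_i$, of degree $d$. As $F(q)^{-\sigma}=q^{-d\sigma}(1+O(1/q))$, formula \eqref{equ:g} reduces us to the sum
\[
\sum_{v\notin T,\ \ee_v=\ee}q_v^{-1+d(1-\sigma)}\big(F(q_v)^{-it}-q_v^{-idt}\big).
\]
The bracket is $O(t/q_v)$, so the places with $q_v>t^2$ contribute $O(1)$.

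Let $2\le P\le t^2$ and $I\subset(P,2P]$. For an outer form, a sum of a bounded function of $q_v$ over the split places with $q_v\in I$ is half the corresponding sum over prime ideals of $K$, up to $O(P^{1/2})$. The inert places are obtained by subtraction from the sum over $k$. Thus, for inner and outer forms alike, Proposition~\ref{pro:primes} applies to the places with $\ee_v=\ee$. A weighted geometric mean with the trivial bound $O(P)$ gives $c'>0$ such that
\[
\sum_{q_v\in I,\ \ee_v=\ee}\big(F(q_v)^{-it}-q_v^{-idt}\big)\ll P^{1-c'\eta(t)}(\log t)^{1/10}.
\]
For $1-\sigma\le c'\eta(t)/6$, partial summation now yields
\[
g(s)\ll(\log t)^{1/10}\sum_{l\ge0}2^{-lc'\eta(t)/2}\ll(\log t)^{1/10}/\eta(t)\ll(\log t)^{4/5}.
\]
The second assertion follows from \eqref{equ:factor} and the convexity bound for $\zeta_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $R(x)=\sum_{n\le x}r_n(\Gamma)$ and $W=\exp((\log x)^{3/5}(\log\log x)^{-1/5})$, so that $\eta(W)\log x\asymp\log W$. We start from
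\[
\int_1^xR(u)\,du=\frac1{2\pi i}\int_{\real(s)=1+1/\log x}\zeta_\Gamma(s)\frac{x^{s+1}}{s(s+1)}\,ds
\]
and move the part of the contour with $|t|\le W$ to $\sigma=1-c\eta(W)$. Only the pole at $s=1$ is crossed. By Proposition~\ref{pro:growth}, there is $0<c'<1$ such that
\[
\int_1^xE_0(u)\,du\ll x^2\big(x^{-c\eta(W)}(\log x)^2+W^{-1/2}\big)\ll x^2W^{-c'}.
\]
Put $h=xW^{-c'/2}$. As $R$ is non-decreasing, $R(x)$ lies between its averages over $[x-h,x]$ and $[x,x+h]$. Hence $E_0(x)\ll h\log x+x^2W^{-c'}/h\ll xW^{-c'/3}$.
\end{proof}

\part{Oscillation of the remainder}\label{part:2}

\section{Consequences of polynomial growth}\label{sec:growth}

Throughout this part we write $\beta=\beta(\Gamma)$. We show first that to the right of $\beta$ the coefficients $g_n$ obey a strong bilinear inequality.

\subsection{A bilinear inequality}

\begin{lem}\label{lem:log}
If $\beta<\sigma_1<1$, then $g(s)\ll\log(2+|t|)$ for $\sigma\ge\sigma_1$.
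\end{lem}

\begin{proof}
Put $h(s)=(s-1)^2\zeta_k(2s-1)\zeta_k(3s-2)Z(s)$, so that $he^g=(s-1)^2\zeta_\Gamma$. Fix $\sigma_0\ge3$ so large that $|h|\ge1$ on $\real(s)=\sigma_0$, and fix $\sigma_2\in(\beta,\sigma_1)$. The function $g$ is bounded for $\sigma\ge\sigma_0$.

Consider the disc with centre $s_0=\sigma_0+it$ and radius $\sigma_0-\sigma_2$. On it, $h$ and $he^g$ are holomorphic and bounded by a fixed power of $2+|t|$. By Jensen's formula, $\log|h|$ has non-negative mean on the boundary circle. Hence the mean of $\big|\log|h|\big|$ is $O(\log(2+|t|))$.

Since $\real g=\log|he^g|-\log|h|$, the same bound holds for the mean of the positive part of $\real g$. The mean of $\real g$ is $\real g(s_0)=O(1)$, so the bound holds for the mean of $|\real g|$ as well. Schwarz's integral formula now bounds $g$ on the concentric disc of radius $\sigma_0-\sigma_1$.
\end{proof}

\begin{prop}\label{pro:toeplitz}
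Fix $\sigma$ with $\beta<\sigma<1$. For all integers $N\ge2$ and all functions $a,b\colon\N\to\R$ supported on $[1,N]$,
\[
\sum_{m,n}g_nn^{-\sigma}a(m)b(mn)\ll\|a\|_2\,\|b\|_2\log N.
\]
\end{prop}

\begin{proof}
The Fej\'er kernel
\[
\mathcal K(t)=\frac1{4\pi N}\Big(\frac{\sin(t/4N)}{t/4N}\Big)^2
\]
satisfies $\int\mathcal K(t)e^{it\xi}\,dt=\max(0,1-2N|\xi|)$. If $l$ and $m'\le N$ are distinct positive integers, then $|\log(m'/l)|\ge1/(2N)$. Hence $\int(m'/l)^{it}\mathcal K(t)\,dt$ is $1$ for $l=m'$ and $0$ otherwise.

Put $\widehat a(t)=\sum a(m)m^{it}$ and $\widehat b(t)=\sum b(m)m^{it}$. We claim that our sum equals
\[
\int_{\R}g(\sigma+it)\,\widehat a(-t)\,\widehat b(t)\,\mathcal K(t)\,dt.
\]
Indeed, $\mathcal K$ is entire and $O_N(|t|^{-2})$ in horizontal strips. By Lemma~\ref{lem:log} we may shift the path until $g$ is evaluated on $\real(s)=2$. There we integrate its Dirichlet series term by term, and shift each term back.

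We have $\int|\widehat a|^2\mathcal K=\|a\|_2^2$, and likewise for $b$. By Lemma~\ref{lem:log} and the Cauchy--Schwarz inequality, the range $|t|\le N^2$ contributes $O(\|a\|_2\|b\|_2\log N)$. For $|t|>N^2$ we reach the same bound from $|\widehat a(-t)\widehat b(t)|\le N\|a\|_2\|b\|_2$ and $\mathcal K(t)\ll N/t^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}\label{subsec:proofB}
(1) Suppose that $\beta<\sigma<5/6$. For large $x$ let $\mathcal C$ be the set of integers $F_3(q_v)$, where $v$ runs over the places for which $q_v$ is a prime in $(x,2x]$. Then $|\mathcal C|\ll x$ and $\mathcal C\subset[1,9x^3]$. We apply Proposition~\ref{pro:toeplitz} to the indicator functions of $\{1\}$ and $\mathcal C$, and find that
\[
\sum_{n\in\mathcal C}g_nn^{-\sigma}\ll x^{1/2}\log x.
\]
Every $n\in\mathcal C$ is divisible by $6$, so it is not a prime power and $g_n^-=0$. The prime ideal theorem and Proposition~\ref{pro:factor} give
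\[
\sum_{n\in\mathcal C}g_n^+n^{-\sigma}\gg\frac{x^{3-3\sigma}}{\log x},\qquad \sum_{n\le9x^3}|g_n^*|n^{-\sigma}\ll x^{3(9/10-\sigma)}.
\]
As $3-3\sigma>1/2$, this is a contradiction.

(2) By (1) we may assume that $4/5<\sigma_1<\beta$, where $\sigma_1$ is the exponent in question. Suppose that, for some constant $C$ and one choice of sign, $Cx^{\sigma_1}\pm E_j(x)\ge0$ for all $x\ge1$. For $\real(s)>1$ the integral $\int_1^\infty E_j(x)x^{-s-1}\,dx$ equals
\[
\frac{j!\,\zeta_\Gamma(s)}{s(s+1)\cdots(s+j)}
\]
minus the principal part of this function at $s=1$. It therefore continues holomorphically to $\real(s)>4/5$.

By Landau's theorem on Mellin transforms of non-negative functions \cite[Lemma~15.1]{MV}, the integral converges absolutely for $\real(s)>\sigma_1$. Thus it is bounded on every smaller closed half-plane, where consequently $\zeta_\Gamma(s)\ll|t|^{j+1}$ for $|t|\ge1$. This contradicts $\sigma_1<\beta$.

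The last assertion of the theorem follows because $E_0(x)=E_0(\lfloor x\rfloor)+O(\log x)$. \qed

\section{Resonance and smooth character degrees}\label{sec:resonance}

To get beyond $5/6$ we use the prime factorisation of the degrees $F_3(p)$. For $y\ge1$ let $\Xi_y$ be the completely multiplicative function with $\Xi_y(\ell)=\max(1,\ell/y)$. Thus $\Xi_y(n)=1$ precisely when $n$ has no prime factor above $y$.

\begin{prop}\label{pro:criterion}
Let $0<\theta<1$ and $\xi\ge0$. Suppose that, along an unbounded set of $x$, there are $x^{1-o(1)}$ primes $p\le x$ which are norms of prime ideals of $k$ and satisfy $\Xi_{x^\theta}(p^2-1)\le x^\xi$. Then
\[
\beta\ge1-\theta/3-\xi/6.
\]
\end{prop}

\begin{proof}
Suppose not. By Theorem~\ref{thm:B}(1) we can fix $\sigma$ with $5/6\le\beta<\sigma<1-\theta/3-\xi/6$. Let $x$ be large and put $y=x^\theta$. Set $\omega_\ell=(1+\ell/y)^{-1/2}$ for $\ell\le x+1$, and $\omega_\ell=0$ for larger $\ell$. Let $f$ be the multiplicative function with $f(\ell^a)=\omega_\ell^{\lceil a/2\rceil}$ for $a\ge1$. Then
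\begin{equation}\label{equ:super}
f(mn)\ge f(m)f(n),\qquad f(m\ell^a)\le\omega_\ell f(m)\quad\text{for }a\ge2.
\end{equation}

We first truncate $f$. The numbers $f(m)^2/\|f\|_2^2$ define a probability measure on $\N$. For $\ell\le x+1$ and $z=\omega_\ell^2$, the exponent of $\ell$ in $m$ has expectation
\[
\frac{1-z}{1+z}\sum_{i\ge1}(4i-1)z^i\le\frac{4z}{1-z}=\frac{4y}\ell.
\]
Hence $\log m$ has expectation at most $5y\log x$. By Markov's inequality, $m\le x^{10y}$ with probability at least $1/2$. Put $N=\lceil2x^{10y+3}\rceil$ and
\[
\Upsilon(n)=\|f\|_2^{-2}\sum_{m\le N/n}f(m)f(mn).
\]
Then $0\le\Upsilon(n)\le1$. By \eqref{equ:super} we have $\Upsilon(n)\ge f(n)/2$ for $n\le2x^3$, and $\Upsilon(\ell^a)\le\omega_\ell$ for $a\ge2$. Proposition~\ref{pro:toeplitz}, with $a$ and $b$ both equal to the restriction of $f$ to $[1,N]$, gives
\begin{equation}\label{equ:resonance}
\sum_n(g_n^+-g_n^-+g_n^*)\,n^{-\sigma}\Upsilon(n)\ll y\log x.
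\end{equation}

As $\sigma>5/6$, the coefficients $g_n^*$ contribute $O(1)$. To deal with $g_n^-$ we separate the places of degree one from the others and use $\omega_\ell\le(y/\ell)^{1/2}$. This gives
\[
\sum_ng_n^-n^{-\sigma}\Upsilon(n)\ll y^{1/2}\sum_\ell\ell^{3/2-3\sigma}+\sum_\ell\ell^{4-6\sigma}\ll y^{1/2}.
\]

Now let $p=q_v$, with $v\notin T$, be one of the given primes. For either value of $\ee_v$, the degree $F_3(p)$ is at most $2x^3$ and divides $(p^2-1)^2$. Therefore
\[
f(F_3(p))\ge\prod_{\ell^a\parallel p^2-1}(1+\ell/y)^{-a/2}\gg\Xi_y(p^2-1)^{-1/2}\ge x^{-\xi/2}.
\]
For the middle inequality we count prime factors of $p^2-1$ with multiplicity. There are $O(\log x)$ factors $\ell\le y/\log x$, and together they contribute $\gg1$. There are boundedly many other factors, and each satisfies $1+\ell/y\le2\Xi_y(\ell)$.

All $g_n^+$ are non-negative. Keeping only the terms $\frac13p^2F_3(p)^{-s}$, we obtain
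\[
\sum_ng_n^+n^{-\sigma}\Upsilon(n)\ge x^{3-3\sigma-\xi/2-o(1)}.
\]
Since $3-3\sigma-\xi/2>\theta$, this contradicts \eqref{equ:resonance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Apply Proposition~\ref{pro:criterion} with $\xi=0$, and let $\theta$ tend to $0$.
\end{proof}

\section{Shifted primes and the proof of Theorem~\ref{thm:C}}\label{sec:shifted}

To pass the exponent $5/6$ it is not necessary that $p^2-1$ be smooth. It suffices that $p-1$ is smooth and that $p+1$ has three large prime factors. In this section we produce such primes.

\subsection{Results on smooth numbers}
Let $\rho$ be the Dickman function. Let $\Psi(x,y)$ count the integers $n\le x$ without prime factors above $y$, so that $\Psi(x,x^\theta)\sim\rho(1/\theta)x$ for fixed $\theta$. We write $\Psi(x,y;d,a)$ for the number of these integers with $n\equiv a\bmod d$, and $\Psi_d(x,y)$ for the number coprime to $d$.

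By \cite[Theorem~1.1]{OAI}, the logarithms of the prime factors of $p-1$, divided by $\log(p-1)$, converge in distribution to the Poisson--Dirichlet law with parameter one. For the largest factor this says the following.

\begin{thm}[\cite{OAI}]\label{thm:PD}
For fixed $0<\theta<1$, the number of primes $3\le p\le x$ with $P^+(p-1)\le x^\theta$ is $(\rho(1/\theta)+o(1))\,x/\log x$.
\end{thm}

We also need a weak form of the Bombieri--Vinogradov theorem for smooth numbers \cite[Th\'eor\`eme~6]{FT}: for fixed $\theta$ and $y=x^\theta$,
\begin{equation}\label{equ:FT}
\sum_{d\le x^{1/3}}\max_{(a,d)=1}\Big|\Psi(x,y;d,a)-\frac{\Psi_d(x,y)}{\varphi(d)}\Big|\ll_\theta\frac x{(\log x)^2}.
\end{equation}

Finally we use the fundamental lemma of the sieve \cite[Lemma~6.3]{IK}. Let $\Pi$ be the product of the primes $5\le\ell<x^{1/100}$. There are weights $\lambda_d\in[-1,1]$, supported on $d\le x^{1/3}$, with $\lambda_1=1$ and $\sum_{d\mid m}\lambda_d\ge0$ for all $m$, such that
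\begin{equation}\label{equ:sieve}
\sum_{d\mid\Pi}\lambda_dh(d)\ll\prod_{\ell\mid\Pi}(1-h(\ell))
\end{equation}
for every multiplicative function $h$ with $0\le h(\ell)\le2/(\ell-1)$ for $\ell\mid\Pi$. The implied constant is absolute.

\subsection{A sieve estimate}

\begin{prop}\label{pro:shifted}
There is an absolute constant $\theta>0$ such that, for all large $x$, there are $\gg x/\log x$ primes $p\le x$ for which $P^+(p-1)\le x^\theta$ and $p+1$ has at least three distinct prime factors above $x^\theta$.
\end{prop}

\begin{proof}
Let $0<w<1$ be a constant, to be chosen later. Put $\theta_i=w^i/100$, $\theta=\theta_3$ and $y=x^\theta$. For $i=1,2,3$ let $J_i$ be the set of primes in $(x^{\theta_i},x^{\theta_{i-1}})$. Let $\mathcal N$ be the set counted by $\Psi(x,y)$. In this proof $x$ is large in terms of $w$, and implied constants without a subscript are absolute.

Fix $J=J_i$. For $\ell\mid\Pi$ let $\mathcal A_\ell$ consist of the classes $-1,-2$ modulo $\ell$ if $\ell\in J$, and of the class $-1$ otherwise. For $d\mid\Pi$ put $\nu(d)=\prod_{\ell\mid d}|\mathcal A_\ell|$, and note that $\nu(d)\le2^{1/\theta}$ if $d\le x$. Let $\mathcal S$ be the number of $n\in\mathcal N$ that avoid all the sets $\mathcal A_\ell$. The sieve weights and \eqref{equ:FT} give
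\[
\mathcal S\le\sum_{d\mid\Pi}\lambda_d\frac{\nu(d)}{\varphi(d)}\Psi_d(x,y)+O_\theta\Big(\frac x{(\log x)^2}\Big)
=\sum_{n\in\mathcal N}\sum_{d\mid\Pi}\lambda_dh_n(d)+O_\theta\Big(\frac x{(\log x)^2}\Big).
\]
Here $h_n(d)=\nu(d)/\varphi(d)$ if $(d,n)=1$, and $h_n(d)=0$ otherwise. No prime in $J$ divides an element of $\mathcal N$. Hence \eqref{equ:sieve} and Mertens' theorem show that
\[
\sum_{d\mid\Pi}\lambda_dh_n(d)\ll\prod_{\ell\mid\Pi,\ \ell\nmid n}\Big(1-\frac1\ell\Big)\prod_{\ell\in J}\Big(1-\frac1\ell\Big)\ll\frac n{\varphi(n)}\cdot\frac w{\log x}.
\]
By dominated convergence,
\[
\sum_{n\in\mathcal N}\frac n{\varphi(n)}\le\sum_{d\ge1}\frac{\mu(d)^2}{\varphi(d)}\Psi(x/d,y)\sim\rho(1/\theta)\,x\sum_{d\ge1}\frac{\mu(d)^2}{d\varphi(d)}.
\]
Thus $\mathcal S\le C_0w\,\rho(1/\theta)x/\log x$ with an absolute constant $C_0\ge1$. We choose $w=1/(12C_0)$.

Let $p$ be a prime with $x^{1/100}<p\le x$ and $p-1\in\mathcal N$. If $p+1$ has no prime factor in $J$, then $n=p-1$ is counted by $\mathcal S$. The three choices of $J$ therefore exclude at most $\frac14\rho(1/\theta)x/\log x$ such primes. By Theorem~\ref{thm:PD}, at least $\frac12\rho(1/\theta)x/\log x$ remain. For each of them, $p+1$ has a prime factor in each of the disjoint sets $J_1,J_2,J_3$.
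\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $k=\Q$, let $\theta$ and $p$ be as in Proposition~\ref{pro:shifted}, and put $y=x^\theta$. Then $\Xi_y(p-1)=1$, and so
\[
\Xi_y(p^2-1)=\Xi_y(p+1)\le(p+1)/y^3\le2x^{1-3\theta}.
\]
Proposition~\ref{pro:criterion} thus applies with every $\xi>1-3\theta$. It gives
\[
\beta\ge1-\frac\theta3-\frac{1-3\theta}6=\frac56+\frac\theta6.
\]
We may take $\delta=\theta/7$. The second assertion follows from Theorem~\ref{thm:B}(2).
\end{proof}

\end{document}
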